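# A short construction of embedded constant mean curvature surfaces with prescribed finite topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kleene proved that for all $g\ge0$ and $k\ge4$ there is a family of complete embedded constant mean curvature surfaces in $\mathbb R^3$ with genus $g$ and $k$ ends. We give a short, self-contained proof. We place unit spheres along an explicit ladder-shaped net, join them by Delaunay necks, and apply the contraction principle once.

## 1. Introduction

The mean curvature $H$ is the sum of the principal curvatures, so the unit sphere with its outward normal has $H=2$.

**Theorem 1.** *For all integers $g\ge 0$ and $k\ge4$ there is a continuous family of pairwise non-congruent, complete, properly embedded surfaces in $\mathbb R^3$ with $H=2$, genus $g$ and $k$ ends.*

### Previous work

A properly embedded surface of finite topology with $H=2$ cannot have exactly one end (Meeks [8]). If it has two ends, it is a Delaunay surface (Korevaar–Kusner–Solomon [6]).

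Kapouleas [2] constructed immersed examples of most topological types by gluing spheres and Delaunay pieces along balanced graphs. Breiner and Kapouleas [1] refined this construction to obtain embedded surfaces from graphs that are balanced, flexible and pre-embedded. Traizet [9] proved a theorem of the same kind for planar graphs using loop groups.

Theorem 1 is due to Kleene [4], and I know of no other proof in the literature. His argument uses a companion paper on necks that depend differentiably on their scale [5], Dirichlet-to-Neumann operators on a lattice of spheres, graded norms, and several successive applications of the implicit function theorem. It also needs an asymptotic analysis of the ends for embeddedness, and a second gluing for odd $k$.

### What is new

The contribution of this paper is the proof. It quotes no gluing theorem, and its only analytic inputs are standard linear elliptic theory and the contraction principle. There are three simplifications.

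1. We use explicit nets whose rays diverge from the start. Embeddedness then follows from one Lipschitz estimate, and adding an end is an elementary operation on the net.
2. We estimate only the differential of the perturbation, and we impose the force through each neck as an equation. The linear problem is then solved one neck and one sphere at a time. No analysis at infinity is needed.
3. The only global step is to close the cycles of the net. This is a finite, positive definite linear system.

Several ingredients are borrowed. Balanced graphs, the substitute kernel $\hat a$ of §4, and the use of translations to gain decay along necks come from Kapouleas [2, 3]; see also [1]. The force is from [6], and the treatment of Fourier modes follows Mazzeo and Pacard [7]. From Kleene [4, 5] I take the ladder pattern, the idea of first solving up to translations, and the normalization of low modes at the waist of a neck.

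### Forces and nets

Let $Z$ be an immersion of a compact surface $\Omega$, oriented by its unit normal $N$, with outward conormal $\mu$. Since $\Delta Z=-HN$, Stokes' theorem gives

$$\int_{\partial\Omega}(\mu\,d\ell+Z\times dZ)=\int_\Omega(2-H)N\,dA.\tag{1}$$

The integral on the left, taken over one boundary curve, is the *force* through that curve. It is unchanged by translations. If $H=2$, it depends only on the homology class of the curve, so each annular end has a well-defined force.

A *net* is a connected union of finitely many segments and rays in $\mathbb R^3$, including at least one ray. We call these its *strings*. Each string carries a positive *tension*, and we require the following.

* Strings meet only at common endpoints, and each endpoint (*junction*) belongs to exactly three strings.
* At each junction, the unit vectors $\nu_1,\nu_2,\nu_3$ along the strings make angles greater than $60^\circ$, and the tensions satisfy $t_1\nu_1+t_2\nu_2+t_3\nu_3=0$.
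* The segments have integer lengths, and the rays have distinct directions.

**Theorem 2.** *Suppose a net has first Betti number $g$ and $k$ rays, with directions $\nu_i$ and tensions $t_i$. Fix a sufficiently small $\varepsilon>0$. For all vectors $F_1,\dots,F_k$ with sum zero and sufficiently close to $t_1\nu_1,\dots,t_k\nu_k$, there is a complete, properly embedded surface with $H=2$, genus $g$ and $k$ ends, whose ends have forces $2\pi\varepsilon F_i$. It depends continuously on the $F_i$.*

This is a gluing theorem of the type found in [1]. We prove it from scratch in §§3–6.

## 2. The nets, and the proof of Theorem 1

**Lemma 3.** *For all $g\ge0$ and $k\ge4$ there is a net with first Betti number $g$ and $k$ rays.*

*Proof.* For $k=4$ we build a ladder in a plane. Put

$$L=4g+3,\qquad \varphi_j=\arcsin\frac{2j+1}{L},\qquad d_j=(\cos\varphi_j,\sin\varphi_j)\qquad(-1\le j\le g).$$

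The angles $\varphi_j$ increase with $j$, and $|\varphi_j|<30^\circ$. Let $P_0=(0,1)$ and $P_{j+1}=P_j+Ld_j$ for $0\le j<g$. Then $P_j$ has height $1+j^2$.

The upper rail consists of the ray from $P_0$ in direction $-d_{-1}$, the segments $P_jP_{j+1}$, and the ray from $P_g$ in direction $d_g$. Give the piece parallel to $d_j$ the tension $1/\cos\varphi_j$. The lower rail is the mirror image of the upper rail in the horizontal axis. Join each $P_j$ to its mirror image by a rung of tension $\tan\varphi_j-\tan\varphi_{j-1}>0$.

The tensions balance at $P_j$, because

$$(1,\tan\varphi_j)-(1,\tan\varphi_{j-1})+(\tan\varphi_j-\tan\varphi_{j-1})(0,-1)=0.$$

All angles exceed $60^\circ$, all lengths are integers, and the four rays point into different quadrants. There are $g+1$ rungs, so the Betti number is $g$.

To increase $k$ by one, take a ray with direction $\nu$ and tension $t$, and let $P$ be its point at distance $1$ from its endpoint. Replace the part beyond $P$ by two rays with directions $(\nu\pm\nu')/\sqrt2$ and tension $t/\sqrt2$, where $\nu'\perp\nu$ is a unit vector in $\mathbb R^3$. The new junction is balanced, with angles $90^\circ,135^\circ,135^\circ$.

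Each old string lies in a plane through $P$, and such a plane contains at most two directions of the form $\nu+\nu'$. So for all but finitely many $\nu'$, the new rays have new directions and meet the rest of the net only at $P$. The Betti number is unchanged. ∎

*Proof of Theorem 1.* Apply Theorem 2 to this net with $F_i=\lambda t_i\nu_i$ and $\lambda$ near $1$. These vectors sum to zero, as one sees by adding the balancing conditions. The lengths of the end forces add up to $2\pi\varepsilon\lambda\sum t_i$, so different values of $\lambda$ give non-congruent surfaces. ∎

## 3. The initial surface

Fix a net. From now on, $c$ and $C$ denote positive constants that depend only on the net.

### Spheres

Scale the net by an even integer so large that disjoint strings are at distance at least $3$. Subdivide all strings into edges of length $2$. This gives an infinite graph $G$, whose vertices $v$ have positions $p_v$. With $d_G$ the graph distance, we have

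$$|p_v-p_w|\ge2+c\ \text{ if } d_G(v,w)\ge2,\qquad\quad d_G(v,w)\le C|p_v-p_w|.\tag{2}$$

For the first inequality we need only consider vertices on two strings that meet at an angle $\alpha>60^\circ$. If they lie at distances $l,l'\ge2$ from the junction, their squared distance is

$$(l-l')^2+2ll'(1-\cos\alpha)\ge8(1-\cos\alpha)>4.$$

The second inequality holds because rays with distinct directions diverge linearly.

Let $S_v$ be the unit sphere centred at $p_v$, and write its points as $p_v+x$ with $|x|=1$. For an oriented edge $e=(v,w)$, let $\bar e=(w,v)$, let $\nu_e=(p_w-p_v)/2$, and let $t_e$ be the tension. The spheres $S_v$ and $S_w$ touch at $c_e=p_v+\nu_e$.

### Flows

A *flow* is a bounded family of vectors $\phi_e\in\mathbb R^3$ with $\phi_{\bar e}=-\phi_e$. We give flows the supremum norm, and write $\phi_e^\perp$ for the component of $\phi_e$ orthogonal to $\nu_e$.

A flow is *balanced* if its sum over the edges leaving each vertex is zero. An example is $F^0_e=t_e\nu_e$. A *circulation* is a balanced flow with finite support. Circulations vanish along the rays, so they form a finite-dimensional space $\mathcal C$.

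**Lemma 4.** *The bilinear form $\sum_e J_e^\perp\cdot K_e^\perp/t_e$ is positive definite on $\mathcal C$.*

*Proof.* Suppose $J\in\mathcal C$ and $J^\perp=0$. Then $J_e=\kappa_eF_e^0$ for real numbers $\kappa_e=\kappa_{\bar e}$. At each vertex, the two or three outgoing vectors $F^0_e$ satisfy only one linear relation up to scale. Hence $\kappa$ has the same value on all edges at that vertex. Since $G$ is connected, $\kappa$ is constant. It vanishes on the rays, so $J=0$. ∎

### Delaunay necks

For $0<\tau<1/200$, let $r_\tau\in(\tau,2\tau)$ be the smaller root of $r-r^2=\tau$. Solve

$$r''=(1-2\tau-2r^2)\,r,\qquad z'=r^2+\tau,\qquad r(0)=r_\tau,\quad r'(0)=z(0)=0\tag{3}$$

on the interval around $s=0$ where $r\le1/5$. There $r$ is even and $r''\ge(0.95)^2r$, so

$$r(s)\ge r(s')\cosh\big(0.95(s-s')\big)\qquad(0\le s'\le s).\tag{4}$$

Differentiation shows that $r'^2+z'^2=r^2$. Thus the surface $(r\cos\theta,r\sin\theta,z)$ has metric $r^2(ds^2+d\theta^2)$, and the function $q=z'/r=r+\tau/r$ satisfies

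$$2\sqrt\tau\le q\le1.\tag{5}$$

The principal curvatures are $q/r=1+\tau/r^2$ and $dq/dr=1-\tau/r^2$. Hence $H=2$, and the Jacobi operator is

$$\Delta+|A|^2=r^{-2}(\partial_s^2+\partial_\theta^2+V),\qquad V=2r^2+2\tau^2/r^2\le2q^2\le 2.\tag{6}$$

The surface has the form $|z|=h_\tau(r)$, where $dh_\tau/dr=q/\sqrt{1-q^2}$. We compare it with the pair of tangent unit spheres $|z|=h_0(r)=1-\sqrt{1-r^2}$. For $r\le4\tau$, (4) bounds $|s|$, so $h_\tau=O(\tau)$. For $r\ge4\tau$ we have $q\le1/2$, so $d(h_\tau-h_0)/dr=O(\tau/r)$. Therefore

$$h_\tau-h_0=O(\tau|\log\tau|)\tag{7}$$

uniformly. By the formula for $dh_\tau/dr$, this also holds in every $C^m([\rho,1/5])$ with $\rho>0$ fixed.

### Gluing

Put $R=1/10$. Fix a smooth $\eta:\mathbb R\to[0,1]$ with $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[2,\infty)$, and write $\eta_\rho=\eta(r/\rho)$.

Let $\varepsilon>0$ be small. For each edge $e$, take cylindrical coordinates with origin $c_e$ and axis $\nu_e$. Replace the two spherical caps $|z|=h_0(r)$, $r\le2R$, by the *bridge*

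$$|z|=\eta_Rh_\tau+(1-\eta_R)h_0,\qquad r_\tau\le r\le 2R,\qquad\tau=\varepsilon t_e .$$

The caps on each sphere are disjoint, by the angle condition. We call the part $r\le R$ of a bridge its *neck*, and the circle $z=0$ its *waist*.

The result is a complete surface $M$, consisting of one sphere for each vertex of $G$ and one tube for each edge. So $M$ has genus $g$ and $k$ annular ends. Let $X:M\to\mathbb R^3$ be the inclusion and $N$ the outward normal. Define a weight $\sigma\ge c\varepsilon$ by $\sigma=\eta_Rr+1-\eta_R$ on the bridges and $\sigma=1$ elsewhere. Thus $\sigma=r$ on the necks.

The waists cut $M$ into pieces $M_v$ of uniformly bounded intrinsic diameter. These have only finitely many shapes, so all estimates below are uniform in $v$ and $e$. Projection along the axes of the bridges identifies $M_v$ with a subset of $S_v$. By (7), for each fixed $\rho>0$,

$$X=p_v+x+O(\varepsilon|\log\varepsilon|)\quad\text{in every }C^m\text{ on }M_v\cap\{\sigma\ge\rho\}.\tag{8}$$

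**Lemma 5.** *The intrinsic distance $d$ of $M$ satisfies $|y-y'|\ge c\sqrt\varepsilon\,d(y,y')$ for all $y,y'\in M$.*

*Proof.* Let $y\in M_v$ and $y'\in M_w$. By (2),

$$d(y,y')\le C(1+d_G(v,w))\le C(1+|y-y'|).$$

So we may assume that $|y-y'|$ is less than a small constant independent of $\varepsilon$. By (2) and (7), different pieces come close to each other only near the points $c_e$. Hence $y$ and $y'$ lie either in one set $M_v\cap\{\sigma\ge R/2\}$ or in one neck.

In the first case, (8) gives $d(y,y')\le C|y-y'|$.

In the second case, follow the meridian from $y$ to the point $y''$ with the same $z$-coordinate as $y'$. Along a meridian, $q$ is the derivative of $z$ with respect to arclength. By (5), this path has length at most $|y-y'|/(2\sqrt\tau)$. Then follow the parallel circle from $y''$ to $y'$. This adds a length of at most $\frac\pi2|y''-y'|\le\frac\pi2(|y''-y|+|y-y'|)$. The total is at most $C\varepsilon^{-1/2}|y-y'|$. ∎

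## 4. The equations

We look for an immersion $X+Y$, where $Y:M\to\mathbb R^3$ need not be normal or bounded.

**Norms.** Multiply the metric of $M$ by $\sigma^{-2}$. The new metric is $ds^2+d\theta^2$ on the necks and is uniformly smooth elsewhere. Let $|\cdot|_{m,y}$ be the Hölder norm $C^{m,1/2}$ in this metric, on the ball of radius $1/2$ about $y$. On that ball, $\sigma$ is comparable to $\sigma(y)$. Moreover, by (3) and (8), the rescaled immersion $X/\sigma(y)$ is uniformly nondegenerate there, with uniformly bounded derivatives of each positive order.

For functions $f$ and vector fields $Y$, put

$$\|f\|=\sup_y\sigma(y)^{1/2}|f|_{0,y},\qquad\|Y\|=\sup_y\sigma(y)^{-1}|dY|_{1,y}.$$

The fields with $\|Y\|<\infty$ that vanish at a chosen base point form a Banach space $\mathcal Y$. They satisfy

$$|Y(y)-Y(y')|\le C\|Y\|\,d(y,y').\tag{9}$$

**The system.** For $e=(v,w)$, let $2\pi\varepsilon\,\Phi_e(Z)$ be the force of an immersion $Z$ through the waist of $e$, regarded as a boundary curve of $M_v$. Then $\Phi_{\bar e}=-\Phi_e$. For $Z=X$, the two terms of the force are $2\pi r_\tau\nu_e$ and $-2\pi r_\tau^2\nu_e$, so

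$$\Phi_e(X)=\varepsilon^{-1}(r_\tau-r_\tau^2)\nu_e=F^0_e.\tag{10}$$

Let $\chi=1-\eta_R$ on the bridges and $\chi=1$ elsewhere. For a bounded family $a=(a_v)$ of vectors in $\mathbb R^3$, define a function $\hat a$ by $\hat a=\chi\,a_v\cdot x$ on $M_v$. We also regard $\chi$ and $\hat a$ as functions on $S_v$, extended by zero.

Given a balanced flow $F$, we will solve

$$\mathcal E_F(Y,a,J):=\big(H(X+Y)-2+\hat a,\ \ \Phi(X+Y)-F+J\big)=0\tag{11}$$

for $U=(Y,a,J)\in\mathcal Y\times\ell^\infty\times\mathcal C$. The target is the Banach space of pairs $(f,\phi)$, where $\|f\|<\infty$ and $\phi$ is a flow. In §6 we will see that the second equation forces $a=0$.

The function $H(X)-2$ vanishes outside the annuli $R\le r\le2R$. So (8) and (10) give

$$\|\mathcal E_F(0)\|\le C\varepsilon|\log\varepsilon|\qquad\text{if }\|F-F^0\|\le\varepsilon.\tag{12}$$

Let $H'$ and $\Phi'$ be the linearizations at $X$. Write $\mathcal E_F(U)=\mathcal E_F(0)+\mathcal LU+Q(U)$, where

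$$\mathcal L(Y,a,J)=\big(H'(Y)+\hat a,\ \Phi'(Y)+J\big).$$

The remainder $Q$ does not depend on $F$. For $\|U_1\|,\|U_2\|\le c$ it satisfies

$$\|Q(U_1)-Q(U_2)\|\le C\varepsilon^{-1/2}\big(\|U_1\|+\|U_2\|\big)\|U_1-U_2\|.\tag{13}$$

Indeed, near $y$ we have $H(X+Y)=\sigma(y)^{-1}H\big((X+Y)/\sigma(y)\big)$, and mean curvature is a smooth function of the first and second derivatives of an immersion. Taylor's formula for the rescaled immersion therefore gives a quadratic estimate in $|\cdot|_{0,y}$ with constant $C\sigma(y)^{-1}$. Multiplying by the weight $\sigma(y)^{1/2}$ leaves at most $C\varepsilon^{-1/2}$.

Similarly, $\Phi_e(X+Y)$ is a smooth function of the values of $\varepsilon^{-1}d(X+Y)$ along the waist, with uniformly bounded derivatives. This gives (13) for the second component, and also

$$|\Phi'_e(Y)|\le C\varepsilon^{-1}\sup_{y\in\text{waist}}|dY|_{1,y}.\tag{14}$$

## 5. The linear problem

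**Proposition 6.** *For small $\varepsilon$, the operator $\mathcal L$ has a linear right inverse $T$ with $\|T\|\le C$.*

We first solve the equation on a single neck.

**Lemma 7.** *If $\|f\|<\infty$, then in the interior of each neck there is a solution $u$ of $-(\Delta+|A|^2)u=f$, linear in $f$, such that $|\eta_{R/4}u|_{2,y}\le C\sigma(y)^{3/2}\|f\|$ for all $y$.*

*Proof.* Assume $\|f\|=1$ and put $\omega=r^{3/2}$. By (6), the Fourier coefficients of $u$ in $\theta$ must solve

$$u_n''+(V-n^2)u_n=f_n,$$

where the $f_n$ are the coefficients of $-r^2f$. Thus $|f_n|\le\omega$.

For $|n|\ge2$, impose zero boundary values. By (3), (5) and (6),

$$\frac{\omega''}{\omega}+V=\frac32\,\frac{r''}{r}+\frac34(1-q^2)+V\le\frac32+\frac34(1-q^2)+2q^2\le\frac72 .$$

So the equation for $u_n/\omega$ has zeroth-order coefficient at most $\frac72-n^2<0$, and its right side is bounded by $1$. By the maximum principle, the boundary value problem is uniquely solvable and $|u_n|\le C\omega/n^2$.

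For $|n|\le1$, impose $u_n(0)=u_n'(0)=0$. Since $|V-n^2|\le2$, comparison with the equation $\tilde u''=2\tilde u+\omega$ gives, for $s\ge0$,

$$|u_n(s)|\le\int_0^se^{\sqrt2(s-s')}\omega(s')\,ds'\le C\omega(s).$$

The last step uses (4) and $\frac32\cdot0.95>\sqrt2$. The case $s\le0$ is the same.

Hence $u=\sum u_ne^{in\theta}$ converges uniformly to a real weak solution with $|u|\le C\omega$. The derivatives of $V$ are uniformly bounded. Since $|r'|\le r$, the support of $\eta_{R/4}$ is at $s$-distance at least $\log 2$ from the boundary of the neck. Interior Schauder estimates finish the proof. ∎

*Proof of Proposition 6.* We construct an approximate right inverse, using a small radius $\rho<R/16$. All choices will be linear in the data $(f,\phi)$. Call an error *negligible* if its norm is at most $C\rho^{1/2}+o(1)$ times the norm of the data. Here $C$ is independent of $\rho$, and $o(1)\to0$ as $\varepsilon\to0$ with $\rho$ fixed. Constants that may depend on $\rho$ are written $C_\rho$.

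We use two observations, in which $\Delta_S$ is the Laplacian of $S_v$.

**(a)** On the round sphere, the linearized mean curvature of a vector field $W$ is $-(\Delta_S+2)(W\cdot x)$. By (8), on $M_v\cap\{\sigma\ge\rho\}$ this differs from $H'(W)$ by $o(1)\|W\|_{C^{2,1/2}}$ in $C^{0,1/2}$.

**(b)** Suppose a function $\zeta$ on $S_v$ vanishes at $c_e$ together with its gradient. Then $(\Delta_S+2)(\eta_\rho\zeta)$ and its first derivatives in $(s,\theta)$ are bounded by $C\|\zeta\|_{C^3(\{r\le2\rho\})}$. This function is supported in $r\le 2\rho$, so its weighted norm gains a factor $\rho^{1/2}$.

For the moment we allow *fields with jumps*. These are families of maps $Y_v:M_v\to\mathbb R^3$ whose differentials fit together to a $C^{1,1/2}$ form $dY$ on $M$. On the waist of $e=(v,w)$, the jump $[Y]_e=Y_v-Y_w$ is a constant vector. The quantities $\|Y\|$, $H'(Y)$ and $\Phi'(Y)$ depend only on $dY$, so they are still defined.

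**Step 1: prescribing the mean curvature.** *Given $f$, there are a field with jumps $Y^f$ and a family $a$ such that $H'(Y^f)+\hat a-f$ and $\Phi'(Y^f)$ are negligible, and*

$$\|Y^f\|\le C_\rho\|f\|,\qquad \|a\|+\|[Y^f]\|\le C\|f\|.$$

On each neck put $Y^1=\eta_{R/4}uN$, with $u$ from Lemma 7, and extend $Y^1$ by zero. Then $\|Y^1\|\le C\|f\|$, and (14) gives $\|\Phi'(Y^1)\|\le C\varepsilon^{1/2}\|f\|$. The remainder $f^1=f-H'(Y^1)$ vanishes where $\sigma\le R/4$. So we may regard it as a function on each sphere $S_v$, with $C^{0,1/2}$ norm at most $C\|f\|$.

The kernel of $\Delta_S+2$ consists of the functions $b\cdot x$ with $b\in\mathbb R^3$, and the quadratic form $\int_{S_v}\chi\,(b\cdot x)^2$ is positive definite. So there is a unique $a_v$ for which $f^1-\hat a$ is orthogonal to the kernel. Let $\psi$ be the solution of

$$-(\Delta_S+2)\psi=f^1-\hat a\quad\text{on }S_v$$

that is orthogonal to the kernel. Then $|a_v|+\|\psi\|_{C^{2,1/2}}\le C\|f\|$. The right side vanishes on the caps $r\le R/4$, so $\psi$ obeys the same bound in $C^3$ on the caps $r\le R/8$.

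For each edge $e$ leaving $v$, put

$$b_e=\nabla\psi(c_e)+\psi(c_e)\nu_e,\qquad \psi_e=\psi-b_e\cdot x .$$

Then $\psi_e$ vanishes at $c_e$ together with its gradient, and $(\Delta_S+2)\psi_e=0$ on the cap $r\le R/4$ about $c_e$. Define

$$W_v=\psi\,x+\sum_e\Big(\eta_R\,\big(b_e-(b_e\cdot x)x\big)-\eta_\rho\,\psi_e\,x\Big),$$

where each summand is supported in the cap about $c_e$. On the part $r\le\rho$ of that cap, $W_v$ equals the constant $b_e$. Hence $W=(W_v)$ is a field with jumps on $M$, with

$$[W]_e=b_e-b_{\bar e},\qquad \Phi'(W)=0,\qquad \|W\|\le C_\rho\|f\|.$$

On the sphere, $W_v\cdot x=\psi-\sum_e\eta_\rho\psi_e$. So by (a),

$$H'(W)=f^1-\hat a+\sum_e(\Delta_S+2)(\eta_\rho\psi_e)+o(1)\|f\|.$$

This holds on all of $M_v$, since every term vanishes where $\sigma\le\rho$. The sum is negligible by (b). Take $Y^f=Y^1+W$.

**Step 2: prescribing the forces.** *Given a flow $\phi$, there is a field with jumps $Y^\phi$ such that $H'(Y^\phi)$ and $\Phi'(Y^\phi)-\phi$ are negligible, and*

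$$\|Y^\phi\|\le C_\rho\|\phi\|,\qquad[Y^\phi]_e=2\phi_e^\perp/t_e.$$

We rotate and dilate each neck. Write $\phi_e/t_e=\beta_e\times\nu_e+\lambda_e\nu_e$ with $\beta_e\perp\nu_e$. Neither $\beta_e$ nor $\lambda_e$ depends on the orientation of $e$. On the half of the bridge of $e$ that lies in $M_v$, put

$$Y^\phi_v=\eta_R\,\beta_e\times(X-p_v)+\eta_\rho\,\lambda_e(X-c_e).$$

Put $Y^\phi=0$ outside the bridges. The norm bound follows from the bounds on $X/\sigma(y)$. For $e=(v,w)$, the jump is $\beta_e\times(p_w-p_v)=2\phi_e^\perp/t_e$.

On the neck, the first term is an infinitesimal rigid motion, so it contributes nothing to $H'$. Elsewhere it is within $o(1)\|\phi\|$ of the field $\eta_R\,\beta_e\times x$, which is tangent to the sphere. By (a), its contribution is negligible.

For $r\le\rho$, the second term is an infinitesimal dilation and contributes $-2\lambda_e$. For $r\ge\rho$, by (a), it contributes

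$$-\lambda_e(\Delta_S+2)\big(\eta_\rho\,(1-\nu_e\cdot x)\big)+o(1)\|\phi\|.$$

The main term here also equals $-2\lambda_e$ for $r\le\rho$. So the whole contribution is negligible by (b).

Finally, under a dilation the two terms in (10) scale linearly and quadratically. Hence

$$\Phi_e'(Y^\phi)=t_e\,\beta_e\times\nu_e+\lambda_e\varepsilon^{-1}(r_\tau-2r_\tau^2)\nu_e=\phi_e+O(\varepsilon\|\phi\|).$$

**Step 3: removing the jumps.** Given $(f,\phi)$, put $Y=Y^f+Y^{\phi-J}$. We choose $J\in\mathcal C$ so that

$$\sum_e[Y]_e\cdot K_e=\sum_e\Big([Y^f]_e+\frac{2(\phi_e^\perp-J_e^\perp)}{t_e}\Big)\cdot K_e=0\qquad\text{for all }K\in\mathcal C.$$

By Lemma 4 there is exactly one such $J$, and $\|J\|\le C(\|f\|+\|\phi\|)$ with $C$ independent of $\rho$ and $\varepsilon$.

Take for $K$ the circulation that carries a constant vector around a cycle of $G$. This shows that the jumps of $Y$ sum to zero around every cycle. We can therefore remove all the jumps by adding constants to the $Y_v$, and so regard $Y$ as an element of $\mathcal Y$.

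Set $T_0(f,\phi)=(Y,a,J)$, so that $\|T_0\|\le C_\rho$. By Steps 1 and 2, $\mathcal LT_0(f,\phi)-(f,\phi)$ is negligible. Now fix $\rho$ so small that $\|\mathcal LT_0-I\|\le\frac12$ for all small $\varepsilon$. Then $T=T_0(\mathcal LT_0)^{-1}$ is the required right inverse. ∎

## 6. Proof of Theorem 2

**Solving the system.** Fix a junction. For each $i$, choose a simple path in $G$ from this junction to infinity along the $i$-th ray, and add to $F^0$ the flow that carries $F_i-t_i\nu_i$ along this path. These $k$ vectors sum to zero, so the result is a balanced flow $F$. It equals $F_i$ on the outward edges of the $i$-th ray. If each $F_i$ is close enough to $t_i\nu_i$, then $\|F-F^0\|\le\varepsilon$.

For $U=T\xi$, equation (11) becomes

$$\xi=-\mathcal E_F(0)-Q(T\xi).$$

By (13) and Proposition 6, the right side has Lipschitz constant at most $C\varepsilon^{1/4}$ on the ball $\|\xi\|\le\varepsilon^{3/4}$. By (12), it maps this ball into itself when $\varepsilon$ is small. The contraction principle gives a solution $(Y,a,J)$ of (11), continuous in $F$, with $\|Y\|\le C\varepsilon^{3/4}$. In particular, $Z=X+Y$ is an immersion.

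**The mean curvature is constant.** The flow $\Phi(Z)=F-J$ is balanced, and $2-H(Z)=\hat a$. Applying (1) to $M_v$ gives

$$\int_{M_v}\chi\,(a_v\cdot x)\,N_Z\,dA_Z=0.$$

On the support of $\chi$, the immersion $Z$ is $C^1$-close to a translate of $S_v$. Taking the inner product with $a_v$ therefore gives

$$\int_{S_v}\chi\,(a_v\cdot x)^2=o(1)|a_v|^2\qquad(\varepsilon\to0),$$

uniformly in $v$. Hence $a=0$ and $H(Z)=2$. By elliptic regularity the surface is smooth. Since $J$ vanishes along the rays, the $i$-th end has force $2\pi\varepsilon F_i$.

**The surface is embedded.** By Lemma 5 and (9), for small $\varepsilon$ and all $y,y'\in M$,

$$|Z(y)-Z(y')|\ge\big(c\,\varepsilon^{1/2}-C\varepsilon^{3/4}\big)\,d(y,y')\ge\tfrac c2\,\varepsilon^{1/2}\,d(y,y').$$

Since $M$ is complete, $Z$ is injective and proper, and its induced metric is complete. Thus $Z(M)$ is a complete, properly embedded surface diffeomorphic to $M$. It has genus $g$ and $k$ ends. ∎
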